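# Bamler's area estimate for simplicial complexes, without minimal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bamler's estimate for the infimal area of a 2-complex in a three-dimensional Ricci flow, with the same constants and without the hypothesis $\pi_2=0$. We sweep out each triangle by paths from a vertex to the opposite edge, and move every path by a regularized curve shortening flow. The area element is then a subsolution of a parabolic equation in one space variable. Integrating this inequality gives the estimate.

## 1. Introduction

Let $V$ be a finite simplicial complex that is a union of $n$ triangles, called faces. Its boundary $\partial V$, possibly empty, is the union of the edges that lie in exactly one face.

A map from $V$ to a manifold is *admissible* if it is continuous, is $W^{1,2}$ on each face, and is locally Lipschitz on the 1-skeleton outside a finite set. Its area is the sum of the parametrized areas of the faces. All infima below are over admissible maps. By Lemma 5, they do not change if one uses Lipschitz maps, or the piecewise smooth maps of [B].

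A continuous map $b:\partial V\to M$ is an *immersion* if it is a smooth immersion on each closed edge. We write $k_t(b)$ for the sum over these edges of the total curvature $\int|\kappa|\,ds$ in the metric $g_t$.

**Theorem 1.** *Let $(g_t)_{t\in[t_0,t_1]}$, $t_0>0$, be a Ricci flow on a closed 3-manifold $M$ with $\operatorname{scal}\ge-\frac3{2t}$. Let $f_0:V\to M$ be continuous, with $b=f_0|_{\partial V}$ an immersion, and put*
$$A_t(f_0)=\inf\{\operatorname{area}_t f:\ f\simeq f_0\text{ rel }\partial V\}.$$
*Then*
$$t_1^{-3/4}A_{t_1}(f_0)\le t_0^{-3/4}A_{t_0}(f_0)+\int_{t_0}^{t_1}t^{-3/4}\big(\pi n+k_t(b)\big)\,dt.\tag{1}$$
*Applied on subintervals, this gives $\frac{d}{dt^+}A_t(f_0)\le\frac3{4t}A_t(f_0)+\pi n+k_t(b)$ in the barrier sense.*

**Theorem 2.** *Let $\mathcal M$ be a Ricci flow with surgery and precise cutoff on $[T_1,T_2)$, $0<T_1<T_2\le\infty$, with closed time-slices and only trivial surgeries. Let $f_0:V\to\mathcal M(T_1)$ be continuous. Let $b_t:\partial V\to\mathcal M(t)$ be a smooth family of immersions that starts at $f_0|_{\partial V}$, avoids the surgery points, and satisfies*
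$$k_t(b_t)+\int_{\partial V}|(\partial_tb_t)^\perp|\,ds\le\Gamma .$$
*Let $A(t)$ be the infimal area of the maps $V\to\mathcal M(t)$ that are joined to $f_0$ by a homotopy in space-time whose restriction to $\partial V$ runs through $(b_s)_{T_1\le s\le t}$. Then*
$$t^{1/4}\big(t^{-1}A(t)-4\pi n-4\Gamma\big)$$
*is non-increasing. If $T_2=\infty$, then $\limsup_{t\to\infty}t^{-1}A(t)\le4\pi n+4\Gamma$.*

### Previous results

Hamilton [H, §11] obtained an estimate of this type for discs, by applying the Gauss equation and Gauss–Bonnet to an area minimizer. Under the additional hypothesis $\pi_2=0$, Theorems 1 and 2 are due to Bamler [B, Lemma 5.4 and Proposition 5.5]; see also [B0]. Theorem 2 is the main result of [B]. It is a key step in Bamler's proof that only finitely many surgeries occur. I know of no proof other than his.

The obstacle to Hamilton's method is that a complex is not known to have a regular area minimizer. Bamler instead minimizes area plus a small multiple of the length of the 1-skeleton. His proof then needs:

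- $C^{1,1}$ regularity of the minimizing skeleton;
- the Plateau problem for loops with possibly infinitely many self-intersections;
- boundary regularity and compactness for its solutions;
- a balancing condition on the sets where edges overlap;
- a Gauss–Bonnet inequality with corners and branch points.

### What is new

The new contribution is the proof, which minimizes nothing and needs none of these five steps. From any map at time $t_0$ it constructs a competitor at time $t_1$. The geometry is contained in one calculation (Section 2). The analytic tools are the maximum principle and textbook Schauder theory on an interval (Section 3). The proof does not use $\pi_2=0$, and it bounds the area of each face separately.

Several ideas are borrowed.

- Filling a triangle by paths from a vertex imitates Thurston's straightening of simplices [T, §6.1].
- Regularizing curve shortening by passing to graphs is due to Altschuler and Grayson [AG]. Perelman [P] used it in Ricci flow, together with minimal discs.
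- Zhang, Olson, Khan and Angenent [ZOKA, §3] proved an area-decreasing property of curve shortening in Euclidean space by flowing a whole homotopy, without minimal surfaces. Proposition 3 develops this idea for Ricci flow and for paths with moving ends.
- Products with a small flat surface occur in [B] and [Q]. As noted in [Q, §3], the identity that produces scalar curvature acquires an error term in such a product. We absorb the error by shrinking the flat factor in time, much as Bamler shrinks his length penalty.

## 2. The area of a flowing square

Let $(M,g_t)$ be as in Theorem 1. Choose $K\ge0$ with $\operatorname{Ric}\ge-K$, and for $\varepsilon_0>0$ put $\varepsilon(t)=\varepsilon_0e^{-Kt}$. We move paths $c(\cdot,t):[0,1]\to M$ by
$$c_t=a\,\nabla_xc_x,\qquad a=\frac1{\varepsilon^2+|c_x|^2}.\tag{2}$$
Norms and connections are always those of the current time.

Let $u:[0,1]^2\times[t_0,t_1]\to M$ be smooth, and suppose that $u(\cdot,y,\cdot)$ solves (2) for each $y$. Consider the graph $U=(u,x,y)$ in $M\times\mathbb R^2$, with the metric
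$$G_t=g_t+\varepsilon(t)^2(dx^2+dy^2).$$
Write $X=U_x$, $Y=U_y$, $W=U_t$, and denote $\nabla_x$ by a prime. Equation (2) becomes
$$W=aX',\qquad a=|X|^{-2}.$$
In particular $\nabla_tX=W'=(aX')'$.

### An identity

For a vector field $Z$ along $U$, set
$$LZ=\nabla_tZ-aZ''+2a^2\langle X,Z'\rangle X'.$$
Differentiating $W=aX'$ in $y$ and in $t$ gives
$$LY=aR(Y,X)X,\qquad LW=aR(W,X)X+a\dot\nabla(X,X)-a\dot G(X,X)W.\tag{3}$$
Here $R$ is the curvature tensor of $G_t$, and the tensors $\dot G,\dot\nabla$ are the time derivatives of the metric and its connection.

Let $\omega=X\wedge Z$, and let $\perp$ denote projection orthogonal to $X$. The product rule and $a_x=-2a^2\langle X,X'\rangle$ give
$$\begin{aligned}\nabla_t\omega-(a\omega')'&=X\wedge(\nabla_tZ-aZ''-a_xZ')-2a\,X'\wedge Z'\\&=X\wedge LZ-2a\,(X')^\perp\wedge(Z')^\perp .\end{aligned}$$
The last term is orthogonal to $X\wedge Z$. Hence
$$\langle\omega,\nabla_t\omega-(a\omega')'\rangle=\langle\omega,X\wedge LZ\rangle.\tag{4}$$

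### The area inequality

The area element $J=|X\wedge Y|$ of the graph is smooth and positive, since
$$J^2=|u_x\wedge u_y|^2+\varepsilon^2\big(|u_x|^2+|u_y|^2\big)+\varepsilon^4.\tag{5}$$
Let $\theta(x,y)\in(0,\pi)$ be the angle between $X$ and $Y$, and let $\kappa$ be the curvature vector of the curve $y\mapsto U(x,y,t)$. Define the functions of time
$$\Theta=\theta(1,0)-\theta(1,1)-\theta(0,0)+\theta(0,1),\qquad D_i=\int_0^1|(W-\kappa)\wedge Y|\Big|_{x=i}\,dy .$$
Thus $D_i$ measures the failure of the side $x=i$ to move by its own curvature.

**Proposition 3.** $\displaystyle\ \frac d{dt}\iint J\,dx\,dy\le\frac3{4t}\iint J\,dx\,dy+\Theta+D_0+D_1.$

*Proof.* Take $\omega=X\wedge Y$ and $\xi=\omega/J$. Let $\Pi\subset TM$ be a 2-plane containing $u_x$ and $u_y$. By (3), the right side of (4) equals
$$\langle R(Y,X)X,Y\rangle=\sec(\Pi)\,|u_x\wedge u_y|^2.$$
Since $|\xi|=1$, we also have $\langle\omega,(a\omega')'\rangle=J(aJ_x)_x-aJ^2|\xi'|^2$. Therefore
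$$\langle\omega,\nabla_t\omega\rangle\le J(aJ_x)_x+\sec(\Pi)\,|u_x\wedge u_y|^2 .$$

To obtain $JJ_t$ we must add the variation of $\frac12J^2$ caused by the change of metric. The first term of (5) contributes $-(\operatorname{tr}_\Pi\operatorname{Ric})\,|u_x\wedge u_y|^2$. The other terms contribute at most $0$, because $\varepsilon^2g_t$ and $\varepsilon^4$ are non-increasing. In dimension three,
$$\sec(\Pi)-\operatorname{tr}_\Pi\operatorname{Ric}=-\tfrac12\operatorname{scal}\le\tfrac3{4t}.$$
Using $|u_x\wedge u_y|\le J$, we conclude that
$$J_t\le(aJ_x)_x+\frac3{4t}J.\tag{6}$$

It remains to compute the flux $aJ_x$. Put $e_1=X/|X|$ and $e_2=Y/|Y|$. Since $Y'=\nabla_yX$,
$$aJ_x=a\langle\xi,\,X'\wedge Y+X\wedge\nabla_yX\rangle=\langle\xi,W\wedge Y\rangle+\langle\xi,e_1\wedge\nabla_ye_1\rangle .$$
Now differentiate $\cos\theta=\langle e_1,e_2\rangle$, and use $\xi=e_1\wedge e_2/\sin\theta$ and $\nabla_ye_2=|Y|\kappa$:
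$$-\theta_y=\frac{\langle\nabla_ye_1,e_2\rangle+\langle e_1,\nabla_ye_2\rangle}{\sin\theta}=\langle\xi,e_1\wedge\nabla_ye_1\rangle+\langle\xi,\kappa\wedge Y\rangle .$$
Hence
$$aJ_x=-\theta_y+\langle\xi,(W-\kappa)\wedge Y\rangle .$$
Integrating (6) over the square proves the proposition. ∎

## 3. Existence of the flow

We use the standard local theory for systems
$$v_t=\alpha(x,t,v,v_x)\,v_{xx}+\beta(x,t,v,v_x),\qquad 0\le x\le1,$$
where $\alpha,\beta$ are smooth and $\alpha$ is a positive scalar.

> For smooth initial and Dirichlet data that are compatible to all orders, there is a unique smooth solution for a short time. It depends smoothly on parameters in the data. It continues as long as $(v,v_x,v_{xx})$ stays in a compact subset of the domain of the equation.

This follows from the scalar Schauder theory [LSU, Chapter IV, Theorem 5.2] and the contraction principle; see also [L, Chapter 8]. For the last assertion, bounds on $v_{xx}$ and $v_t$ make $v_x$ Hölder continuous in space-time by interpolation. Repeated Schauder estimates then bound all derivatives.

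Equation (2) has this form in the coordinates $c=\exp_{\bar c(x)}v$ around any smooth path $\bar c$, after trivializing $\bar c^*TM$.

**Lemma 4.** *Let $c^0:[0,1]\to M$ be smooth and constant near each end. Let $q:[t_0,t_1]\to M$ be smooth and equal to $c^0(1)$ near $t_0$. Then (2) has a unique smooth solution on $[0,1]\times[t_0,t_1]$ with*
$$c(\cdot,t_0)=c^0,\qquad c(0,t)=c^0(0),\qquad c(1,t)=q(t).$$
*A smooth family of such data gives a smooth family of solutions.*

*Proof.* The data are compatible to all orders, because constants solve (2). It suffices to bound $|c_x|$ and $|c_t|$ on the interval of existence. Indeed, (2) then bounds $\nabla_xc_x$, and near the end of that interval the paths stay in one of the coordinate systems above.

We use the notation of Section 2, regarding $c$ as a family independent of $y$. Constants may depend on $\varepsilon_0$ and on the data.

*Bound for $c_x$.* Let $h=\log|X|$. Then $h_x=\langle X,W\rangle$ and $h_t=a\langle X,W'\rangle+\frac a2\dot G(X,X)$. So
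$$h_t-ah_{xx}=\tfrac a2\dot G(X,X)-|W|^2\le K.$$
Choose a smooth function $\phi$ on $M\times[t_0,t_1]$ whose spatial gradient at $(q(t),t)$ is $\dot q(t)$. For example, cut off a function that is linear in exponential coordinates at $q(t)$. Fix $B>\sup|\phi|$ and set
$$z=h-x\,\phi(c,t)+Bx(1-x).$$
Since $h_x=\langle c_x,c_t\rangle$, we have $z_x=B-\phi>0$ at $x=0$ and $z_x=-B-\phi<0$ at $x=1$. Thus the spatial maximum of $z$ is always interior. By (2),
$$(\partial_t-a\partial_x^2)\big(x\,\phi(c,t)\big)=x\phi_t-xa\nabla^2\phi(c_x,c_x)-2a\,d\phi(c_x).$$
This is bounded, because $a|c_x|^2\le1$ and $a\le\varepsilon^{-2}$. Hence $z_t-az_{xx}\le C$. The maximum principle bounds $z$ from above, and so bounds $|X|$.

*Bound for $c_t$.* Let
$$m=|X\wedge W|^2=|c_x\wedge c_t|^2+\varepsilon^2|c_t|^2 .$$
By (3), $|LW|\le C(1+|W|)\le C(1+\sqrt m)$. Identity (4) with $Z=W$ therefore gives
$$m_t-(am_x)_x\le2\langle X\wedge W,X\wedge LW\rangle+Cm\le C(1+m).$$
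At both ends, $m\le|X|^2|\dot q|^2\le C$. The maximum principle bounds $m$, and so bounds $|c_t|$. ∎

## 4. Proof of Theorem 1

### Two routine facts

The first says that the regularity class of the competitors does not matter.

**Lemma 5.** *Let $f:V\to M$ be admissible and smooth on each edge of $\partial V$. Then there are maps homotopic to $f$ rel $\partial V$, smooth on each closed face, whose areas converge to that of $f$.*

*Proof.* Embed $M$ in $\mathbb R^N$. It suffices to approximate $f$ in $C^0\cap W^{1,2}$ by facewise smooth maps into $\mathbb R^N$ with the same values on $\partial V$, and then project to $M$.

Choose a Lipschitz map $w:V\to\mathbb R^N$ equal to $f$ on $\partial V$ and on the finite exceptional set. Let $\chi_\eta$ truncate each coordinate to $[-\eta,\eta]$. The maps $f-\chi_\eta(f-w)$ converge to $f$ as $\eta\to0$ and equal $w$ near the exceptional set. So we may assume that $f$ is Lipschitz on the edges.

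Next, smooth each edge outside $\partial V$ by a $W^{1,2}$-small correction that vanishes at the vertices. Extend the corrections conically over the faces, with value $0$ at the barycentres.

The boundary values on each face now have a smooth extension to that face. The map differs from this extension by a continuous $W^{1,2}$ map vanishing on the boundary of the face. Such a map is a $C^0\cap W^{1,2}$ limit of smooth maps supported in the interior. ∎

The second fact is that attaching a collar costs only the area of the collar. Put
$$V^+=(\{1\}\times V)\cup([0,1]\times\partial V)\subset[0,1]\times V .$$

**Lemma 6.** *There is a piecewise linear map $j:V\to V^+$ such that $j(p)=(0,p)$ on $\partial V$, $j(S)\subset[0,1]\times S$ for every simplex $S$, and $\operatorname{area}(\psi\circ j)=\operatorname{area}\psi$ for every Lipschitz map $\psi:V^+\to M$.*

*Proof.* Extend the identity of $V^+$ to a retraction $\rho$ of $V^+\cup([0,1]\times V^{(1)})$ onto $V^+$, as follows. For a vertex $v\notin\partial V$, send $[0,1]\times\{v\}$ to $(1,v)$. For an edge $E\not\subset\partial V$, extend piecewise linearly over $[0,1]\times E$ with values in the arc $V^+\cap([0,1]\times E)$.

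On each face $F$, let $j$ be a piecewise linear homeomorphism
$$F\to(\{1\}\times F)\cup([0,1]\times\partial F),\qquad p\mapsto(0,p)\text{ on }\partial F,$$
followed by $\rho$. Each 2-cell of $V^+$ is covered once, and the rest of $V$ is mapped into arcs. ∎

### Construction of the competitor

Let $f\simeq f_0$ rel $\partial V$ be smooth on each closed face. By Lemma 5, it suffices to prove (1) with $\operatorname{area}_{t_0}f$ in place of $A_{t_0}(f_0)$.

*Squares.* Order the vertices of $V$, and parametrize each edge affinely by $[0,1]$ in increasing order. Identify $V$ with $\{1\}\times V$. Then $V^+$ is made of squares of two kinds.

- A face with vertices $v_0<v_1<v_2$ is parametrized by $p(x,y)=(1-x)v_0+x((1-y)v_1+yv_2)$. The side $x=0$ collapses to $v_0$, and the other three sides are the edges of the face.
- A boundary edge $E$ gives the collar square $[0,1]\times E$, with coordinates $(x,y)$.

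In both cases the side $x=1$ is an edge of $V$.

*Initial data.* Fix a smooth non-decreasing function $\sigma:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. Define $r:V^+\to V$ by
$$\begin{aligned}r(p(x,y))&=p(\sigma(x),\sigma(y))&&\text{on a face},\\ r(x,y)&=(1-\sigma(x))\,y+\sigma(x)\sigma(y)\in E&&\text{on a collar square}.\end{aligned}$$
These formulas agree on common sides. On each square, $f\circ r$ is smooth, and is independent of $x$ near $x=0$ and near $x=1$. It has the same area as $f$ on each face, and zero area on each collar square.

The map $r\circ j$ fixes $\partial V$ and sends each simplex into itself. So it is linearly homotopic to the identity rel $\partial V$.

*Flow the edges.* For each edge $E$ of $V$, including the boundary edges, let $c_E$ be the solution of (2) with initial path $f|_E\circ\sigma$ and fixed ends.

*Flow the squares.* Let $0<\delta<t_1-t_0$ and put
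$$\tau(t)=t_0+(t-t_0)\,\sigma\!\left(\frac{t-t_0}\delta\right).$$
Then $\tau=t_0$ near $t_0$, $\tau(t)=t$ for $t\ge t_0+\delta$, and $\dot\tau$ is bounded independently of $\delta$. This short delay serves only to make the data compatible.

On a square whose side $x=1$ is the edge $E$, use Lemma 4 to solve (2) for each $y$, with
$$u(\cdot,\cdot,t_0)=f\circ r,\qquad u(0,y,t)=u(0,y,t_0),\qquad u(1,y,t)=c_E(y,\tau(t)).$$
The solution $u$ is smooth in $(x,y,t)$.

*Gluing.* The sides $y=0$ and $y=1$ have fixed ends. By uniqueness, they are the corresponding edge flows on a face, and they are constant on a collar square. So at time $t_1$ the squares fit together to a map $\psi:V^+\to M$, which equals $b$ on $\{0\}\times\partial V$. This map is Lipschitz, also at the collapsed side of a face, since $|u_y|\le Cx$ there.

The homotopies $t\mapsto u(\cdot,\cdot,t)$ also agree on common sides, except for the time change $\tau$ on the sides $x=1$. These sides have stationary endpoints, and $\tau$ is homotopic to the identity rel $\{t_0,t_1\}$. By homotopy extension we can therefore remove the time change without altering the maps at times $t_0$ and $t_1$. Thus $\psi\simeq f\circ r$ rel $\{0\}\times\partial V$, and so $\psi\circ j\simeq f$ rel $\partial V$. By Lemma 6 and (5),
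$$A_{t_1}(f_0)\le\operatorname{area}_{t_1}\psi\le\sum_{\text{squares}}\iint J(t_1).\tag{7}$$

### The estimate

We evaluate the terms of Proposition 3.

*The side $x=1$ of any square.* For $t\ge t_0+\delta$, this side solves (2) in the variable $y$, so $W=\nabla_yY/|Y|^2$. The component of this vector normal to $Y$ is $\kappa$. Hence $D_1=0$. For $t\le t_0+\delta$, we have $D_1\le C(\varepsilon_0)$ independently of $\delta$, since $D_1$ involves only the boundary values $c_E(y,\tau(t))$.

*A face.* Along $x=0$, the map $u$ is constant in $y$ and $t$. There $W=\kappa=0$ and $\langle X,Y\rangle=\langle u_x,u_y\rangle=0$. Hence
$$D_0=0,\qquad\Theta=\theta(1,0)-\theta(1,1)<\pi .$$

*A collar square.* Along $y=0$ and $y=1$ we have $u_x=0$. So all four corner angles equal $\pi/2$, and $\Theta=0$. The side $x=0$ is the stationary curve $\gamma=b|_E$, so
$$D_0=\int_0^1\frac{\big(|\gamma_y\wedge\nabla_y\gamma_y|^2+\varepsilon^2|\nabla_y\gamma_y|^2\big)^{1/2}}{|\gamma_y|^2+\varepsilon^2}\,dy .$$
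Let $k_t^\varepsilon$ be the sum of these integrals over the boundary edges. Since $b$ is an immersion, $k_t^\varepsilon\to k_t(b)$ uniformly in $t$ as $\varepsilon_0\to0$.

Multiply the inequality of Proposition 3 by $t^{-3/4}$, sum over the squares, and integrate in time. With (7), this gives
$$t_1^{-3/4}A_{t_1}(f_0)\le t_0^{-3/4}\sum_{\text{squares}}\iint J(t_0)+\int_{t_0}^{t_1}t^{-3/4}(\pi n+k_t^\varepsilon)\,dt+C(\varepsilon_0)\,\delta .$$
Let $\delta\to0$, and then $\varepsilon_0\to0$. The initial map $f\circ r$ depends on neither parameter, so by (5) the sum on the right tends to $\operatorname{area}_{t_0}f$. This proves (1). ∎

**Remark.** No convergence of the flows is needed in these limits. Moreover, one may sum over a single face and its collar squares only. So for each $\eta>0$ there is one map $f'\simeq f$ rel $\partial V$ such that, for every face $F$,
$$t_1^{-3/4}\operatorname{area}_{t_1}(f'|_F)\le t_0^{-3/4}\operatorname{area}_{t_0}(f|_F)+\int_{t_0}^{t_1}t^{-3/4}\big(\pi+k_t(b|_{F\cap\partial V})\big)\,dt+\eta .$$

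## 5. Proof of Theorem 2

We use the same properties of the flow with surgery as [B, §1]. They come from the definition of precise cutoff in [BA, §2].

1. The surgery times are discrete, and $\operatorname{scal}\ge-\frac3{2t}$.
2. The trivial surgeries at a time $T$ replace disjoint 3-balls by 3-balls. On their complement $\Omega$, the metrics converge smoothly to $g_T$ as $s\uparrow T$. For $s<T$ close to $T$ there are $(1+o(1))$-Lipschitz maps $\zeta_s:\mathcal M(s)\to\mathcal M(T)$ equal to the identity on $\Omega$.

As in [B], it is understood that the components carrying the map are not discarded. If $T$ is not a surgery time, property 2 holds with no balls and $\zeta_s=\mathrm{id}$. Call the maps in the definition of $A(t)$ *competitors at time $t$*.

*Moving the boundary.* Let $f$ be a Lipschitz competitor at time $s$, and let $t>s$, with no surgery in $(s,t]$. Define $\psi$ on $V^+$ by $\psi=f$ on $\{1\}\times V$ and $\psi(x,p)=b_{t+x(s-t)}(p)$ on the collar. Put $f^t=\psi\circ j$.

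Then $f^t$ is a competitor at time $t$. Indeed, $\psi$ extends to $[0,1]\times V$ by homotopy extension, and in $[0,1]\times V$ the map $j$ is linearly homotopic to $p\mapsto(0,p)$ rel $\partial V$. By Lemma 6, in any fixed metric,
$$\operatorname{area}f^t=\operatorname{area}f+\operatorname{area}\big(b|_{[s,t]\times\partial V}\big).\tag{8}$$

*The right derivative.* As $t\downarrow s$, the last term of (8), measured in $g_t$, equals
$$(t-s)\int_{\partial V}|(\partial_sb_s)^\perp|+o(t-s),$$
where the integral is with respect to arclength at time $s$. Apply Theorem 1 on $[s,t]$ with the fixed boundary $b_s$, then apply (8), and take the infimum over competitors at time $s$. This gives
$$\limsup_{t\downarrow s}\frac{A(t)-A(s)}{t-s}\le\frac3{4s}A(s)+\pi n+\Gamma.\tag{9}$$

*The left limit.* Fix $T\in(T_1,T_2)$, and let $f$ be a Lipschitz competitor at a time $s<T$ close to $T$. The boundary curves stay in $\Omega$ during $[s,T]$, so we can form $f^T$ as a map into the manifold $\mathcal M(s)$.

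We claim that $\zeta_s\circ f^T$ is a competitor at time $T$. If $f(V)\subset\Omega$, this holds because the whole construction can be carried out in $\Omega$. In general, since $\dim V=2$, we can push $f$ off the 3-balls by a homotopy rel $\partial V$. This changes $\zeta_s\circ f^T$ only by a homotopy rel $\partial V$, which proves the claim.

By (8), it follows that $A(T)\le(1+o(1))\big(A(s)+O(T-s)\big)$. Hence
$$A(T)\le\liminf_{s\uparrow T}A(s).\tag{10}$$
These constructions also show that competitors exist at all times, so $A$ is finite.

*Conclusion.* Put
$$\Phi(t)=t^{-3/4}A(t)-4(\pi n+\Gamma)\,t^{1/4}.$$
By (9), the upper right derivative of $\Phi$ is everywhere at most $0$. Fix $s<s'$ and $\eta>0$, and consider
$$\{t\in[s,s']:\ \Phi(t)\le\Phi(s)+\eta(t-s)\}.$$
This set contains its supremum by (10), and the supremum is $s'$ by (9). Letting $\eta\to0$ shows that $\Phi$ is non-increasing. In particular,
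$$t^{-1}A(t)\le4\pi n+4\Gamma+t^{-1/4}\Phi(T_1),$$
which gives the last assertion. ∎
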